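\documentclass[a4paper]{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\Orth}{O}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Obar}{\overline{\mathcal{O}}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ad}{\mathrm{ad}}
\renewcommand{\theenumi}{\roman{enumi}}

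\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question*}{Question}

\title[Complete reducibility and the Fong--Swan theorem]{Complete reducibility and the Fong--Swan theorem for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Fong--Swan theorem lifts the irreducible representations of a finite $p$-solvable group from characteristic $p$ to characteristic zero. We ask for which reductive groups $G$ the same can be done with $G$-completely reducible subgroups. For odd $p$ we show that it can be done for every $G$, connected or not, and that the centraliser and normaliser lift along with the subgroup. For $p=2$ and simple $G$, it can be done precisely when the normaliser of a maximal torus splits in characteristic zero. The method is to replace the subgroup, repeatedly, by its image in the automorphism group of a smaller reductive group which it normalises.
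\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a reductive group over an algebraically closed field $k$ of characteristic $p>0$. The problem of lifting a finite subgroup of $G$ to characteristic zero arises in the construction of finite subgroups of Lie groups \cite{GR,Serre96} and in the study of Galois representations \cite{BCT,DHKM,Lin}. There are two classical positive results. Subgroups of order prime to $p$ always lift; see Larsen's appendix to \cite{GR}. For $G=\GL_n$, the theorem of Fong and Swan \cite{Fong,Swan}, \cite[Theorem 38]{SerreBook} lifts every finite $p$-solvable subgroup which acts semisimply on $k^n$. Isaacs \cite{Isaacs74,Isaacs84} refined the latter by singling out a canonical lift.

Serre's $G$-complete reducibility \cite{Serre05,BMR05} is the counterpart of semisimplicity for general $G$, so the statement of the Fong--Swan theorem makes sense for every reductive group.

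\begin{question*}
For which $G$ and $p$ does every finite $p$-solvable $G$-completely reducible subgroup of $G$ lift to characteristic zero?
\end{question*}

We know of no earlier answer beyond the two results above and what the second implies for classical groups, nor have we seen the question in print in this generality. Embedding $G$ in $\GL_n$ does not help: the subgroup need not act semisimply, and a lift to $\GL_n$ need not lie in a lift of $G$. Here we answer the question for all $G$ when $p$ is odd, and for all simple $G$ when $p=2$.

Let $\cO_0$ be the ring of Witt vectors of $k$ and $F_0$ its field of fractions. Let $\Obar$ be the valuation ring of an algebraic closure $\Fbar$ of $F_0$. Throughout, $\cG$ is a smooth affine group scheme over $\cO_0$ with reductive identity component, and $G$ is its special fibre. A \emph{lift} of a subgroup $\Gamma\le G$ is a subgroup of $\cG(\Obar)$ which reduction maps isomorphically onto $\Gamma$.

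\begin{maintheorem}\label{thm:main}
Suppose that $p$ is odd, and let $\Gamma$ be a finite $p$-solvable $G$-completely reducible subgroup of $G$. Then $\Gamma$ has a lift $\widetilde\Gamma\le\cG(\cO)$, where $\cO$ is the ring of integers of a finite extension of $F_0$ of $p$-power degree. The lift can be chosen so that the following hold.
\begin{enumerate}
\item Every element of $G$ which normalises, respectively centralises, $\Gamma$ is the reduction of an element of $\cG(\Obar)$ which normalises, respectively centralises, $\widetilde\Gamma$.
\item The connected centralisers of $\Gamma$ in $G$ and of $\widetilde\Gamma$ in $\cG_{\Fbar}$ have the same root datum.
\end{enumerate}
\end{maintheorem}

The prime $p$ may be bad for $G$, and it may divide $|G/G^\circ|$. Neither hypothesis on $\Gamma$ can be dropped (Example~\ref{ex:hyp}). The proof does not use the classification of finite simple groups, or any classification of subgroups of $G$.

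Our starting point is a theorem of Gruchot, Litterick and R\"ohrle \cite{GLR}. If a subgroup normalises a reductive subgroup $K$, then its complete reducibility relative to $K$ is decided by its image in the automorphism group of $K^\circ$. We turn this into an induction. A suitable normal subgroup $N$ of $\Gamma$ is lifted first. What remains is a lifting problem for the action of $\Gamma$ on the connected centraliser of $N$, and \cite{GLR} shows that this action is again completely reducible. Passing to the automorphism group discards a centre at each step, and the main point is to recover it. We do so by working over a ring whose principal units are uniquely divisible. Such a ring exists only for odd $p$.

Theorem~\ref{thm:main} compares the subgroups in the two characteristics as follows. Call a homomorphism to $G$ completely reducible if its image is $G$-completely reducible.

\begin{maincorollary}\label{cor:complex}
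Suppose that $p$ is odd and $\cG$ is connected, and let $G_{\mathbb C}$ be the complex group with the same root datum. For a finite $p$-solvable group $\Gamma$, there is an injection from the set of conjugacy classes of completely reducible homomorphisms $\Gamma\to G$ to the set of conjugacy classes of homomorphisms $\Gamma\to G_{\mathbb C}$. It preserves kernels and the root data of connected centralisers.
\end{maincorollary}

The subgroup need not be finite.

\begin{maincorollary}\label{cor:infinite}
Suppose that $p$ is odd. Let $H$ be a closed $G$-completely reducible subgroup such that $H^\circ$ is solvable and $H/H^\circ$ is $p$-solvable. Then $H$ has a lift. In particular, every completely reducible homomorphism from a solvable group to $G$ lifts to $\cG(\Obar)$.
\end{maincorollary}

In Section~\ref{sec:cons} we also lift semisimple modular Langlands parameters without changing their kernels.

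Although the Fong--Swan theorem holds for $p=2$, Theorem~\ref{thm:main} does not. The irreducible subgroup $\SL_2(\mathbb F_2)\cong S_3$ of $\SL_2(k)$ has no lift, because $\SL_2(\Fbar)$ has only one involution. For simple groups, examples of this kind account for every failure.

\begin{maintheorem}\label{thm:two}
Suppose that $p=2$ and that $\cG$ is connected and simple. Then the following are equivalent.
\begin{enumerate}
\item Every finite solvable $G$-completely reducible subgroup of $G$ has a lift.
\item In $\cG_{\Fbar}$, the normaliser of a maximal torus is a split extension of the Weyl group.
\item $\cG$ is isomorphic to $\SL_n/\mu_d$ with $n/d$ odd, to $\SO_n$, to $\PSO_{2n}$, or to $G_2$.
\end{enumerate}
\end{maintheorem}

The equivalence of (ii) and (iii) is known \cite{AH}. Note that a $2$-solvable group is solvable, by the Feit--Thompson theorem.

Section~\ref{sec:notation} collects the background, including the form of Clifford theory which we draw from \cite{GLR}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and its corollaries in Section~\ref{sec:cons}. Section~\ref{sec:two} deals with characteristic two.

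\section{Notation and preliminaries}\label{sec:notation}

Algebraic groups over $k$ are identified with their groups of $k$-points, and reductive algebraic groups may be disconnected. Calligraphic letters denote group schemes, and the corresponding roman letters denote their special fibres. A reductive group \emph{scheme} has connected fibres, as in \cite{Conrad}.

\subsection{Complete reducibility}
A cocharacter $\lambda\in Y(G)$ determines an R-parabolic subgroup $P_\lambda=L_\lambda\ltimes R_u(P_\lambda)$. Here $P_\lambda$ consists of those $g$ for which $\lim_{a\to0}\lambda(a)g\lambda(a)^{-1}$ exists, $R_u(P_\lambda)$ of those for which the limit is $1$, and $L_\lambda$ is the centraliser of $\lambda$. The R-Levi subgroups of $P_\lambda$ are the groups $L_{u\cdot\lambda}$ with $u\in R_u(P_\lambda)$; see \cite[\S6]{BMR05}.

Let $K\le G$ be reductive. A subgroup $H$ is \emph{relatively $G$-completely reducible with respect to $K$} if, for each $\lambda\in Y(K)$ with $H\le P_\lambda$, some $\mu\in Y(K)$ satisfies $P_\mu=P_\lambda$ and $H\le L_\mu$. When $K=G$ we say that $H$ is \emph{$G$-completely reducible}, or $G$-cr.

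We use the following facts from \cite[Lemma 2.6, Theorem 3.10, Proposition 3.12, \S6]{BMR05}. Finite subgroups of order prime to $p$ are $G$-cr. A $G$-cr subgroup has no non-trivial normal unipotent subgroup, its normal subgroups are $G$-cr, and its centraliser is reductive.

\begin{theorem}[{\cite[Theorem 1]{GLR}}]\label{thm:GLR}
Let $K\le G$ be reductive, and let $\pi$ be the projection from $N_G(K^\circ)$ onto the reductive group $A=N_G(K^\circ)/C_G(K^\circ)$. A closed subgroup $H\le N_G(K^\circ)$ is relatively $G$-completely reducible with respect to $K$ if and only if $\pi(H)$ is $A$-completely reducible.
\end{theorem}

It is convenient to restate this without an ambient group.

\begin{definition}
A group $H$ acting by automorphisms on a connected reductive group $K$ \emph{acts completely reducibly} if every $H$-stable parabolic subgroup of $K$ has an $H$-stable Levi subgroup.
\end{definition}

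This depends only on the image of $H$ in the automorphism group of the adjoint group $K_{\ad}$.

\begin{lemma}\label{lem:action}
Let $K\le G$ be connected and reductive, and let $H\le N_G(K)$ be closed. Then $H$ is relatively $G$-cr with respect to $K$ if and only if $H$ acts completely reducibly on $K$. In particular, $H$ is $G$-cr if and only if it acts completely reducibly on $G^\circ$.
\end{lemma}

\begin{proof}
In Theorem~\ref{thm:GLR}, the isogeny from $K/Z(K)$ to $A^\circ$ matches parabolic subgroups and Levi subgroups. So it is enough to prove the last statement. If $P$ is a parabolic subgroup of $G^\circ$, then $N_G(P)$ is an R-parabolic subgroup with identity component $P$ \cite[Proposition 5.4(a)]{Martin}. Moreover $R_u(P_\lambda)$ permutes the Levi subgroups of $P_\lambda^\circ$ simply transitively, so their normalisers in $P_\lambda$ are exactly the R-Levi subgroups of $P_\lambda$. The first observation shows that a $G$-cr subgroup acts completely reducibly, and the second gives the converse.
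\end{proof}

The next lemma drives all our inductions. Closely related criteria appear in \cite[\S3]{BMR08}.

\begin{lemma}\label{lem:clifford}
Let $H\le G$ be closed, let $N$ be a closed normal subgroup of $H$, and put $M=C_G(N)^\circ$. Then $H$ is $G$-cr if and only if $N$ is $G$-cr and $H$ acts completely reducibly on $M$.
\end{lemma}

\begin{proof}
In either case $N$ is $G$-cr, so $M$ is reductive. It is normalised by $H$. By Lemma~\ref{lem:action}, we must show that $H$ is $G$-cr if and only if it is relatively $G$-cr with respect to $M$.

Suppose that $H$ is $G$-cr and that $H\le P_\lambda$ with $\lambda\in Y(M)$. Choose $u\in R_u(P_\lambda)$ with $H\le uL_\lambda u^{-1}$. For $n\in N$, both $n$ and $u^{-1}nu$ lie in $L_\lambda$, and they agree modulo $R_u(P_\lambda)$. Hence $u$ centralises $N$. The curve $a\mapsto\lambda(a)u\lambda(a)^{-1}$ joins $u$ to $1$ inside $C_G(N)$, so $u\in M$. Thus $\mu=u\cdot\lambda$ is the required cocharacter of $M$.

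Conversely, suppose that $H$ is relatively $G$-cr with respect to $M$ and that $H\le P_\lambda$ with $\lambda\in Y(G)$. As $N$ is $G$-cr, we may change $\lambda$, keeping $P_\lambda$, so that $N\le L_\lambda$. Then $\lambda\in Y(M)$, and so $H$ lies in an R-Levi subgroup of $P_\lambda$.
\end{proof}

\subsection{Group schemes}
Let $R$ be the valuation ring of a field between $F_0$ and $\Fbar$, with maximal ideal $\fm$. It is henselian with residue field $k$. Hence every $k$-point of a smooth $R$-scheme lifts to an $R$-point, and every reductive $R$-group scheme is split.

For a smooth $R$-group scheme $\cA$ we write
\[ \cA_+=\ker\bigl(\cA(R)\to\cA(k)\bigr). \]
This equals $(\cA^\circ)_+$, because $\cA^\circ$ is open and $R$ is local.

Suppose that $\cK$ is an adjoint reductive $R$-group scheme. Then $\cK(R)$ permutes the pinnings of $\cK$ simply transitively. The automorphism scheme of $\cK$ is $\cK\rtimes\Out$, where $\Out$ is the finite group of automorphisms of the Dynkin diagram, realised as the stabiliser of a pinning \cite[\S7.1]{Conrad}. In particular we have an exact sequence
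\begin{equation}\label{eq:aut}
1\to\cK_+\to\Aut(\cK)\to\Aut(K)\to1 .
\end{equation}

The following is well known.

\begin{lemma}\label{lem:coprime}
Let $N$ be a finite group of order prime to $p$.
\begin{enumerate}
\item If $\cA$ is a smooth affine $R$-group scheme, then each homomorphism $N\to\cA(k)$ lifts to $\cA(R)$, and any two lifts are conjugate under $\cA_+$.
\item If $N$ acts on a reductive $R$-group scheme $\cK$, then the fixed-point scheme $\cK^N$ is smooth and its identity component is a reductive $R$-group scheme.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the scheme of homomorphisms $N\to\cA$, the transporter between two such homomorphisms, and $\cK^N$. All three are affine and finitely presented. The obstructions to lifting their points along square-zero extensions lie in groups $H^2(N,V)$ or $H^1(N,V)$ for $R$-modules $V$. These vanish, so all three schemes are smooth. This gives (i), the conjugating element being a lift of the point $1$ of the transporter. The fibres of $\cK^N$ have reductive identity components by \cite[Theorem 2.1]{PY02}, and (ii) follows from \cite[Proposition 3.1.3]{Conrad}.
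\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In this section $p$ is odd. We first choose the coefficient ring. It plays the part that $p$-rationality plays in \cite{Isaacs74}.

\begin{lemma}\label{lem:ring}
There is a field $F_\infty$ between $F_0$ and $\Fbar$, all of whose finite subextensions have $p$-power degree, such that the group $1+\fm$ of principal units of its valuation ring is uniquely divisible.
\end{lemma}

\begin{proof}
By Zorn's lemma we may take $F_\infty$ maximal subject to the condition on degrees. If $u\in F_\infty$ is not a $p$th power, then $X^p-u$ is irreducible over $F_\infty$, and adjoining a root preserves the condition. So every element is a $p$th power. A $p$th root of a principal unit is a principal unit, since $k^*$ has no $p$-torsion. A primitive $p$th root of unity has degree $p-1>1$ over $F_0$, so it does not lie in $F_\infty$. Thus the $p$th power map is bijective on $1+\fm$. For the other primes, apply Hensel's lemma.
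\end{proof}

For the rest of the section, $R$ is the valuation ring of $F_\infty$.

\begin{lemma}\label{lem:centre}
Let $\cK$ be a reductive $R$-group scheme. Then $\cK_+\to(\cK_{\ad})_+$ is surjective, and its kernel is a $\mathbb Q$-vector space.
\end{lemma}

\begin{proof}
The big cell $\mathcal U^-\times\cT\times\mathcal U$ is an open neighbourhood of the identity, so $\cK_+=\mathcal U^-_+\times\cT_+\times\mathcal U_+$ as a set, and similarly for $\cK_{\ad}$. The map to $\cK_{\ad}$ is an isomorphism on $\mathcal U^-$ and on $\mathcal U$. On the tori it induces
\[ Y(T)\otimes(1+\fm)\longrightarrow Y(T_{\ad})\otimes(1+\fm). \]
This is a surjection of $\mathbb Q$-vector spaces, since $1+\fm$ is a $\mathbb Q$-vector space and the map of lattices has finite cokernel.
\end{proof}

Next we lift the two kinds of normal subgroup that occur in a $p$-solvable group.

\begin{lemma}\label{lem:rigid}
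Let $\cK$ be an adjoint reductive $R$-group scheme. Let $N\le\Aut(K)$ be either a finite group of order prime to $p$, or a finite $p$-group acting completely reducibly on $K$. Then $N$ has a lift $\widetilde N\le\Aut(\cK)$ such that:
\begin{enumerate}
\item each element of $\Aut(K)$ normalising $N$ is the reduction of an element of $\Aut(\cK)$ normalising $\widetilde N$;
\item $\cK^{\widetilde N}$ is smooth, and its identity component is a reductive $R$-group scheme.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:aut} and the Frattini argument, (i) holds for every member of a set $\Sigma$ of lifts with the following two properties. It is a single $\cK_+$-conjugacy class, and it is stable under all automorphisms of $\cK$ whose reductions normalise $N$. If $|N|$ is prime to $p$, we take $\Sigma$ to be the set of all lifts and apply Lemma~\ref{lem:coprime}.

Let $N$ be a $p$-group. We first show that $N$ fixes a pinning of $K$. The group $\Aut(K)$ and the variety $X$ of Borel subgroups have split forms over $\mathbb F_p$, and the elements of $N$ are defined over a finitely generated $\mathbb F_p$-subalgebra $S$ of $k$. For each finite residue field $\mathbb F_q$ of $S$ we have $|X(\mathbb F_q)|\equiv1\bmod p$, so $N$ has a fixed point in $X(\mathbb F_q)$. The fixed-point scheme is projective over $S$ and its image contains all closed points, so it has a $k$-point. Thus $N$ stabilises a Borel subgroup $B$. By complete reducibility it stabilises a maximal torus of $B$, and so it permutes the simple root spaces. The stabiliser of such a root space acts trivially on it, since $k^*$ has no $p$-torsion. We can therefore choose an $N$-stable set of simple root vectors.

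Let $\Sigma$ be the set of those lifts of $N$ which fix some pinning of $\cK$. It is non-empty because pinnings of $K$ lift to $\cK$, and it clearly has the required stability.

Take $\widetilde N\in\Sigma$. It permutes the simple factors $\cK_i$ of $\cK$, so $\cK^{\widetilde N}$ is the product, over representatives of the orbits, of the fixed-point schemes of the stabilisers on the $\cK_i$. Each stabiliser acts on $\cK_i$ through a $p$-group of pinned automorphisms. As $p$ is odd, this group is trivial unless $p=3$ and $\cK_i$ has type $D_4$. In that case it may be generated by triality, whose fixed-point scheme on the adjoint group is the split group scheme of type $G_2$ (see \cite{ALRR}). So $\cK^{\widetilde N}$ is a reductive group scheme, and (ii) holds.

Finally, let $\widetilde N'\in\Sigma$. Choose $g\in\cK(R)$ carrying a pinning fixed by $\widetilde N$ to one fixed by $\widetilde N'$. For $n\in N$, with lifts $\tilde n\in\widetilde N$ and $\tilde n'\in\widetilde N'$, the automorphisms $g\tilde ng^{-1}$ and $\tilde n'$ fix the same pinning and have the same image in $\Out$. So they are equal. It follows that the reduction of $g$ lies in $K^N$. By smoothness it is also the reduction of some $h\in\cK^{\widetilde N}(R)$. Now $gh^{-1}\in\cK_+$ conjugates $\widetilde N$ to $\widetilde N'$.
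\end{proof}

To set up the induction we forget the ambient group scheme and retain only an action by automorphisms.

\begin{definition}
Let $\cK$ be a reductive $R$-group scheme. A \emph{$\cK$-extension} of a group $\Delta$ is an exact sequence of abstract groups
\[ 1\to\cK_+\to E\to\Delta\to1 \]
together with a homomorphism $\alpha\colon E\to\Aut(\cK)$ such that, for all $x\in\cK_+$ and $e\in E$, the automorphism $\alpha(x)$ is conjugation by $x$ and $\alpha(e)(x)=exe^{-1}$. Reduction of $\alpha$ gives an action of $\Delta$ on $K$.

A \emph{good lift} of a normal subgroup $\Gamma$ of $\Delta$ is a subgroup of $E$ which maps isomorphically onto $\Gamma$ and whose normaliser in $E$ maps onto $\Delta$.
\end{definition}

\begin{proposition}\label{prop:key}
Let $E$ be a $\cK$-extension of $\Delta$. Let $\Gamma$ be a finite $p$-solvable normal subgroup of $\Delta$ which acts completely reducibly on $K$. Then $\Gamma$ has a good lift.
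\end{proposition}

\begin{proof}
We use induction on $\dim K$, treating first the case that $\cK$ is adjoint.

Let $\Delta'$ and $\Gamma'$ be the images of $\Delta$ and $\Gamma$ in $\Aut(K)$, and let $E'$ be the preimage of $\Delta'$ in $\Aut(\cK)$. By \eqref{eq:aut}, the natural map $E\to E'\times_{\Delta'}\Delta$ is an isomorphism. If $\widetilde\Gamma'$ is a good lift of $\Gamma'$, then $\widetilde\Gamma'\times_{\Gamma'}\Gamma$ is a good lift of $\Gamma$. So we may assume that $\Delta\le\Aut(K)$ and $E=E'$. We may also assume that $\Gamma\ne1$.

Put $N=O_{p'}(\Gamma)$ if this group is non-trivial, and $N=O_p(\Gamma)$ otherwise. Then $N\neq1$ by $p$-solvability, and $N$ is normal in $\Delta$. Apply Lemmas~\ref{lem:action} and~\ref{lem:clifford} in the reductive group $\Aut(K)$. They show that $N$ acts completely reducibly on $K$, and that $\Gamma$ acts completely reducibly on $M=(K^N)^\circ$. Since $N$ acts non-trivially on $K$, we have $\dim M<\dim K$.

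Choose $\widetilde N$ as in Lemma~\ref{lem:rigid}. Then $\cM=(\cK^{\widetilde N})^\circ$ is a reductive group scheme with special fibre $M$. The group $E''=N_E(\widetilde N)$ acts on $\cM$ and maps onto $\Delta$. If $x\in\cK_+$ normalises $\widetilde N$, then $[x,\widetilde N]\le\cK_+\cap\widetilde N=1$. Hence $E''\cap\cK_+=\cM_+$, and $E''$ is an $\cM$-extension of $\Delta$. By induction $\Gamma$ has a good lift in $E''$, and this is also a good lift in $E$.

Now let $\cK$ be arbitrary, and let $V$ be the kernel of $\cK_+\to(\cK_{\ad})_+$. It is normal in $E$, and by Lemma~\ref{lem:centre} the quotient $E/V$ is a $\cK_{\ad}$-extension of $\Delta$. By the adjoint case, $\Gamma$ has a good lift in $E/V$. Its preimage $D\le E$ is an extension of $\Gamma$ by $V$, and $N_E(D)$ maps onto $\Delta$. As $V$ is a $\mathbb Q$-vector space, $H^2(\Gamma,V)=H^1(\Gamma,V)=0$. So $V$ has a complement $\widetilde\Gamma$ in $D$, and all complements are conjugate under $V$. The Frattini argument gives $N_E(D)=V\,N_E(\widetilde\Gamma)$. Thus $\widetilde\Gamma$ is a good lift.
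\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Delta=N_G(\Gamma)$, and let $E$ be its preimage in $\cG(R)$. With its conjugation action, $E$ is a $\cG_R^\circ$-extension of $\Delta$. By Lemma~\ref{lem:action}, $\Gamma$ acts completely reducibly on $G^\circ$. So Proposition~\ref{prop:key} provides a good lift $\widetilde\Gamma$. Being finite, it lies in $\cG(\cO)$, where $\cO$ is the ring of integers of a finite subextension $F$ of $F_\infty$. An element of $N_E(\widetilde\Gamma)$ induces the same automorphism of $\widetilde\Gamma\cong\Gamma$ as its reduction does. This proves (i).

For (ii), let $\cC$ be the centraliser scheme of $\widetilde\Gamma$ in $\cG^\circ_{\cO}$. Let $\cC'$ and $\cC''$ be the schematic closures of $\cC_F$ and of $\cC_F^\circ$. These are flat affine group schemes, and their fibres all have dimension $\dim\cC_F$. Every $\Obar$-point of $\cC$ lies in $\cC'$, so (i) gives $\cC'(k)=C_{G^\circ}(\Gamma)$. Therefore the reduced identity component of $\cC''_k$ is $C_G(\Gamma)^\circ$, which is reductive.

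We now apply a theorem of Prasad and Yu \cite[Theorem 1.2]{PY06}. Over a discrete valuation ring of residue characteristic different from $2$, a flat affine group scheme is reductive provided that its generic fibre is smooth and connected, and that the reduced identity component of its geometric special fibre is a reductive group of the same dimension. Hence $\cC''$ is reductive, and its two fibres have the same root datum.
\end{proof}

\begin{remark}
Lifting a normal subgroup of order prime to $p$ and passing to its normaliser is a familiar step; see \cite{DHKM,BCT}. The difficulty comes from the elements of order $p$ which then act on the centraliser by outer automorphisms. Lemma~\ref{lem:rigid} deals with their action on the adjoint group, and Lemma~\ref{lem:centre} with the centre.
\end{remark}

We end the section with the limits of Theorem~\ref{thm:main}.

\begin{example}\label{ex:hyp}
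For $p\ge7$, the irreducible subgroup $\SL_2(\mathbb F_p)$ of $\SL_2(k)$ is not isomorphic to a subgroup of $\SL_2(\Fbar)$. So $p$-solvability is needed.

Complete reducibility cannot be weakened to the condition $O_p(\Gamma)=1$. Let $P=(\mathbb Z/p)^3$, and let $\Gamma=A\rtimes P$ be the regular wreath product of $\mathbb Z/2$ by $P$. Let $\Gamma$ act on $V_1\oplus V_2$, where $V_1$ is the module of dimension $p^3$ given by signed permutation matrices, and $V_2$ is a faithful $2$-dimensional module for $P$. In a lift, the $A$-fixed summand would be a lattice of rank $2$ on which $P$ acts faithfully. No such lattice exists.
\end{example}

\begin{example}
In general one cannot take $\cO=\cO_0$. Let $\cG$ be the commutative extension of $\mathbb Z/p$ by $\mathbb G_m$ obtained by adjoining an element $g$ with $g^p=1+p$. The reduction of $g$ generates a $G$-cr subgroup of order $p$. A lift of it requires a $p$th root of $1+p$, and $\cO_0$ contains none. We do not know whether $\cO_0$ always suffices when $\cG$ is connected.
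\end{example}

\section{Consequences of Theorem \ref{thm:main}}\label{sec:cons}

We continue to assume that $p$ is odd.

\subsection{Comparison with complex groups}

\begin{proof}[Proof of Corollary \ref{cor:complex}]
In characteristic zero, the scheme of homomorphisms from $\Gamma$ is a finite union of open orbits. So we may replace $G_{\mathbb C}$ by $\cG_{\Fbar}$. For each class of completely reducible homomorphisms $\Gamma\to G$, choose a representative and lift its image by Theorem~\ref{thm:main}. Only injectivity remains to be checked.

Regard homomorphisms as points of $\cG^{n}$, where $n=|\Gamma|$. If two of the lifts are conjugate over $\Fbar$, then all invariant functions on the $\cO_0$-scheme $\cG^n$ agree on them, and hence on their reductions. By \cite[Theorem 3]{Seshadri}, the closures of the $G$-orbits of the two reductions meet. Both orbits are closed \cite[Corollary 3.7]{BMR05}, so they coincide.
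\end{proof}

\subsection{Infinite subgroups}
As in \cite{GLR}, we make use of a finite supplement to the identity component.

\begin{proof}[Proof of Corollary \ref{cor:infinite}]
Since $H$ is $G$-cr, $S=H^\circ$ is a torus. Let $\cT$ be a split maximal torus of $\cG^\circ$. After conjugating we may assume that $S\le T$. Let $\tau\colon T\to\cT(\cO_0)$ be the homomorphism given by Teichm\"uller representatives.

By \cite[Theorem 1.1]{Brion}, $H=SB$ for a finite subgroup $B$. Choose $m$ prime to $p$ such that the $m$-torsion subgroup $S[m]$ contains $S\cap B$, and such that every root trivial on $S[m]$ is trivial on $S$. Put $\Gamma=S[m]B$. This is a finite $p$-solvable group, with $H=S\Gamma$ and $S\cap\Gamma=S[m]$.

The groups $S$ and $S[m]$ have the same connected centraliser $L$. By Lemma~\ref{lem:clifford}, $H$ acts completely reducibly on $L$. So does $\Gamma$, because $S$ acts trivially. A second application of the lemma shows that $\Gamma$ is $G$-cr. Theorem~\ref{thm:main} gives a homomorphism $\rho\colon\Gamma\to\cG(\Obar)$ lifting the inclusion. By Lemma~\ref{lem:coprime}, we may assume that $\rho=\tau$ on $S[m]$.

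Then $\rho(\Gamma)$ normalises the connected centraliser $\cL$ of $\tau(S[m])$. Hence it normalises the maximal central torus of $\cL$, which contains $\tau(S)$ by the choice of $m$. An automorphism of a split torus is determined by its reduction and commutes with Teichm\"uller representatives. Thus
\[ \rho(\gamma)\tau(s)\rho(\gamma)^{-1}=\tau(\gamma s\gamma^{-1})\qquad(\gamma\in\Gamma,\ s\in S), \]
and $s\gamma\mapsto\tau(s)\rho(\gamma)$ is a well-defined homomorphism lifting $H$. For the last assertion, take $H$ to be the Zariski closure of the image.
\end{proof}

\subsection{Langlands parameters}
Let $k=\overline{\mathbb F}_p$, and let $L$ be a non-archimedean local field of any residue characteristic, with Weil group $W_L$. Let $\cG=\widehat\cG\rtimes\Gal(L'/L)$ be a finite form of the $L$-group of a connected reductive group over $L$. A \emph{parameter} is a homomorphism from $W_L$ to the points of $\cG$ which has open kernel and is compatible with the projections to $\Gal(L'/L)$. It is \emph{semisimple} if it is completely reducible.

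Lifts of parameters to characteristic zero are provided by \cite{DHKM} when the residue characteristic differs from $p$. Crystalline lifts of completely reducible representations of $p$-adic Galois groups are constructed in \cite{Lin}. Theorem~\ref{thm:main} adds control of the image and of the centraliser.

\begin{proposition}\label{prop:param}
Every semisimple parameter $\bar\varphi\colon W_L\to G$ lifts to a parameter $\varphi\colon W_L\to\cG(\Obar)$ with the same kernel, such that the centraliser of $\varphi$ in $\widehat\cG(\Obar)$ maps onto the centraliser of $\bar\varphi$ in $\widehat G$.
\end{proposition}

\begin{proof}
The image of inertia is finite and every element of $G$ has finite order, so $\bar\varphi$ has finite image. This image is the Galois group of a finite extension of $L$, so it is solvable. Apply Theorem~\ref{thm:main}. Compatibility with the projections is automatic, since $\Gal(L'/L)$ is a constant group scheme.
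\end{proof}

\section{Characteristic two}\label{sec:two}

In this section $p=2$ and $R=\Obar$. We prove Theorem~\ref{thm:two}, beginning with the obstruction.

\begin{proposition}\label{prop:obstruction}
Let $\cG$ be connected, with split maximal torus $\cT$ and Weyl group $W$. Suppose that every finite solvable $G$-cr subgroup has a lift. Then the normaliser of $\cT(\Fbar)$ in $\cG(\Fbar)$ is a split extension of $W$.
\end{proposition}

\begin{proof}
By \cite{Tits}, the simple reflections have representatives $n_\alpha$ which satisfy the braid relations and $n_\alpha^2=\alpha^\vee(-1)$. Consequently $N_G(T)=T\rtimes W$ over $k$, while over $\Fbar$ the extension class $c\in H^2(W,\cT(\Fbar))$ is killed by $2$.

Let $S$ be a Sylow $2$-subgroup of $W$, and put $\Gamma=T[3]\rtimes S\le G$. No root is trivial on $T[3]$, since $\langle\alpha,\alpha^\vee\rangle=2$. So the connected centraliser of the $3$-torsion subgroup is the maximal torus, in both characteristics. By Lemma~\ref{lem:clifford}, $\Gamma$ is $G$-cr, so it has a lift. By Lemma~\ref{lem:coprime}, we may assume that $T[3]$ lifts to the $3$-torsion subgroup of $\cT(\Obar)$. The lift of $S$ then normalises $\cT(\Fbar)$. It maps isomorphically onto $S\le W$, because $W$ acts faithfully on $Y(T)/3Y(T)$ by Minkowski's lemma. Thus $c$ restricts to zero on $S$, and so it is also killed by the odd number $|W:S|$. Hence $c=0$.
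\end{proof}

For the converse we need orthogonal lifts of simple modules. The existence of $q$ in the next lemma is due to Willems \cite{Willems}. We obtain it together with a lift from Isaacs' theory.

\begin{lemma}\label{lem:quadratic}
Let $\Gamma$ be a finite solvable group, and let $V$ be a simple $k\Gamma$-module with a non-zero invariant alternating form $\beta$. Then $V$ has a unique invariant quadratic form $q$ with polar form $\beta$. Moreover $(V,q)$ is the reduction of an $\Obar\Gamma$-lattice with an invariant quadratic form.
\end{lemma}

\begin{proof}
The form $\beta$ is non-degenerate, so $V$ is self-dual and $\dim V\ge2$. Two invariant quadratic forms with the same polar form differ by the square of an invariant linear form. This gives uniqueness.

We use the following from \cite{Isaacs84}. The Brauer character of $V$ has a canonical lift $\chi$, namely the one in $B_{2'}(\Gamma)$. This character is induced from its nucleus $(U,\gamma)$, where $U\le\Gamma$ and $\gamma$ is a $2'$-special irreducible character of $U$. In particular $\gamma(1)$ and the order of $\det\gamma$ are odd. The nucleus is unique up to conjugacy, and both constructions commute with complex conjugation.

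We claim that $\chi$ is orthogonal. As $V$ is self-dual, $\chi$ is real, so $(U,\gamma)^g=(U,\bar\gamma)$ for some $g\in\Gamma$. If $\gamma$ is real, then it is orthogonal because its degree is odd, and hence so is $\chi$. Otherwise $g\notin U$. Since $\gamma$ induces irreducibly, the stabiliser of $(U,\gamma)$ is $U$, so $g^2\in U$. The character $\psi$ of $U\langle g\rangle$ induced from $\gamma$ is then real and irreducible. Its determinant is the product of $\varepsilon^{\gamma(1)}$ with the composite of $\det\gamma$ and the transfer, where $\varepsilon$ is the non-trivial character of $U\langle g\rangle/U$. This product is non-trivial, so $\psi$ is not symplectic. Thus $\psi$ is orthogonal, and hence so is $\chi$.

Realise $\chi$ on a lattice $\cV$ over the ring of integers $\cO$ of a finite extension of $F_0$, with an invariant non-degenerate symmetric form $b$. Write $\fm$ for the maximal ideal of $\cO$. The reduction of $\cV$ is the simple module $V$, so all stable lattices are homothetic. After scaling, we may therefore assume that $b$ is perfect on $\cV$ and, by Schur's lemma, that it reduces to $\beta$.

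Let $I$ be the ideal generated by the values $b(x,x)$. If $I\not\subseteq2\cO$, then $2\in\fm I$. In that case $x\mapsto b(x,x)$ induces a non-zero invariant map $V\to I/\fm I$ which is additive and semilinear with respect to squaring. Its kernel is a submodule of codimension one, which is impossible. So $b(x,x)/2$ is an invariant quadratic form on $\cV$ with polar form $b$.
\end{proof}\begin{lemma}\label{lem:orthogonal}
Let $\cV$ be the split quadratic module of rank $n$ over $\Obar$, with reduction $(V,q)$. Let $\Gamma\le\Orth(V)$ be a finite solvable subgroup acting completely reducibly on $\SO(V)$. Then $\Gamma$ lifts to $\Orth(\cV)$. If $\Gamma\le\SO(V)$, then it lifts to $\SO(\cV)$.
\end{lemma}

\begin{proof}
Let $\beta$ be the polar form of $q$. The stabiliser of a totally singular subspace $U$ is an R-parabolic subgroup $P_\lambda$ of $\Orth(V)$, where $\lambda$ has weights $1,0,-1$ on $U$, $U^\perp/U$, $V/U^\perp$. If $U$ is a submodule, then $\Gamma$ centralises an $R_u(P_\lambda)$-conjugate of $\lambda$, by Lemma~\ref{lem:action}. So there is a totally singular submodule $U'$ with $V=U^\perp\oplus U'$.

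Take $U$ to be a maximal totally singular submodule. Applying the above to a submodule $U_1\le U$ gives $U=U_1\oplus(U\cap U_1'^\perp)$, so $U$ is semisimple. By the Fong--Swan theorem $U$ lifts, and hence so does the hyperbolic module $U\oplus U'$.

The orthogonal complement of $U\oplus U'$ has no non-zero totally singular submodule. From it we split off, one at a time, simple submodules on which $\beta$ is non-zero. These lift by Lemma~\ref{lem:quadratic}. We are left with an orthogonal summand $V'$, on each of whose simple submodules $\beta$ vanishes and $q$ does not.

Suppose that $V'\ne0$. On a simple submodule of $V'$, the form $q$ is the square of a non-zero invariant linear form. So $\Gamma$ fixes some $v\in V'$ with $q(v)=1$. We claim that $V'\cap v^\perp=kv$. If not, choose a submodule $X$ with $kv<X\le V'\cap v^\perp$ and $X/kv$ simple. There is an invariant quadratic form $q_1$ on $X/kv$ whose polar form is induced by $\beta$: take $q_1=0$ if $\beta$ vanishes on $X$, and use Lemma~\ref{lem:quadratic} otherwise. On $X$, the difference $q-q_1$ is the square of an invariant linear form which is non-zero at $v$. Its kernel is a simple submodule on which $q=q_1$. Either $q$ vanishes on this submodule or $\beta$ does not, and both are excluded. This proves the claim.

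Hence $\dim V'\le2$. If $\dim V'=1$, then $\Gamma$ acts trivially on $V'$. If $\dim V'=2$, then $V'$ has a hyperbolic basis $e,f$ with $v=e+f$, and $\Gamma$ acts by permuting $e$ and $f$. In both cases $V'$ lifts.

The orthogonal sum of these lifts is a split quadratic module of rank $n$, so it is isometric to $\cV$. Since every element of $\Orth(V)$ lifts to $\Orth(\cV)$, we can choose the isometry to reduce to the identity of $V$. This proves the first assertion. For even $n$ the second follows because $\SO(\cV)$ is open in $\Orth(\cV)$. For odd $n$, multiply the lift by its determinant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Proposition~\ref{prop:obstruction} shows that (i) implies (ii). The simple groups satisfying (ii) are listed in \cite{AH}. Up to the isomorphisms between groups of low rank, and between $\SO_8$ and the half-spin groups of type $D_4$, they are those in (iii). It remains to show that (iii) implies (i). Let $\Gamma\neq1$ be a finite solvable $G$-cr subgroup.

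For $\SO_n$, apply Lemma~\ref{lem:orthogonal}. The case of $\PSO_{2n}$ follows, since $\SO_{2n}(k)\to\PSO_{2n}(k)$ is bijective.

Let $\cG=\SL_n/\mu_d$ with $n/d$ odd. The isogeny $\cG\to\PGL_n$ is \'etale, so it induces an isomorphism $\cG_+\to(\PGL_n)_+$. It therefore suffices to treat $\PGL_n$. The preimage of $\Gamma$ in $\SL_n(k)$ is finite and solvable, and it acts semisimply on $k^n$. So it lifts to $\GL_n(\Obar)$, by the Fong--Swan theorem. Its scalar subgroup has odd order and lifts to scalars, by Lemma~\ref{lem:coprime}. Projecting to $\PGL_n(\Obar)$ gives a lift of $\Gamma$.

Finally, let $\cG=G_2$, and let $N$ be a minimal normal subgroup of $\Gamma$. It is elementary abelian, and it has odd order because $\Gamma$ is $G$-cr. The only torsion prime of $G_2$ is $2$, so we may assume that $N\le T$ \cite[Theorem 2.28]{Steinberg}. Let $\Psi$ be the root system of $M=C_G(N)^\circ$. It lies in a proper sublattice of odd index in the root lattice. A short root and any root not proportional to it span a sublattice of index $1$ or $2$. So either $\Psi$ contains only long roots, or $\Psi=\{\pm\alpha\}$ with $\alpha$ short.

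We have $\Gamma\le N_G(M)\le M\,N_G(T)$. In the first case, $\Gamma$ and $M$ lie in the special fibre $H$ of $\cH=\SL_3\rtimes\langle\sigma\rangle$, the normaliser of the long root subsystem subgroup; here $\sigma$ acts by inverse transpose. In the second case, the stabiliser of $\Psi$ in $W$ is generated by the reflections in $\alpha$ and in a long root orthogonal to it. So $\Gamma$ and $M$ lie in the special fibre $H$ of the subsystem subgroup $\cH\cong\SO_4$ of type $A_1\widetilde A_1$. In both cases Lemma~\ref{lem:clifford}, applied first in $G$ and then in $H$, shows that $\Gamma$ is $H$-cr. Lemma~\ref{lem:orthogonal} now settles the second case.

In the first case, let $\cH'=\GL_3\rtimes\langle\sigma\rangle\le\Orth_6$ be the stabiliser of a pair of complementary totally singular summands. Let $Z$ be the centre of $\SL_3(k)$, of order $3$. Its connected centraliser in $\Orth_6$ is $\GL_3$, on which $\Gamma Z$ acts completely reducibly. By Lemmas~\ref{lem:clifford} and~\ref{lem:orthogonal}, $\Gamma Z$ lifts to $\Orth_6(\Obar)$. By Lemma~\ref{lem:coprime}, we may assume that $Z$ lifts to the centre of $\SL_3(\Obar)$. The lift of $\Gamma$ then permutes the two eigenspaces of this subgroup, so it lies in $\cH'(\Obar)$.

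Cubing is bijective on $1+\fm$. Hence the preimage of $H$ in $\cH'(\Obar)$ is the semidirect product $(1+\fm)\rtimes\cH(\Obar)$, where $1+\fm$ consists of scalar matrices in $\GL_3$. Projection onto the second factor commutes with reduction, and it yields a lift of $\Gamma$ in $\cH(\Obar)\le\cG(\Obar)$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:obstruction} applies to every connected reductive group, but we have proved its converse only for simple groups. Among the exceptional groups in characteristic two, the Fong--Swan theorem holds for $G_2$ alone.
\end{remark}

\end{document}
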